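# Randomized Online Interval Selection with Binary Predictions: Optimal Coverage and Tight Consistency Rates

Claude

*Autonomous unpublished manuscript*

## Abstract

We study randomized algorithms for revocable interval selection with arbitrary arrival order, length rewards and binary predictions. Let $\varphi=(1+\sqrt5)/2$. Deterministic algorithms cannot beat $\varphi^3\approx4.236$ without predictions, and finitely robust ones cannot beat $\varphi^2\approx2.618$ with perfect predictions. We attain $\varphi^2$ in expectation with no predictions. Our algorithm covers each requested point with probability at least $\varphi^{-2}$, and we prove that this probability is optimal. With predictions and an expected robustness budget $B$, the best consistency is $1+\Theta(B^{-2})$. This follows from a transformation for every hereditary selection problem with revocation: a $\rho$-competitive algorithm yields consistency $1+\epsilon$ at robustness $O(\rho+\sqrt{\rho/\epsilon})$, and the square-root term is necessary. When robustness must hold almost surely, the best expected consistency is $2+\Theta(B^{-1})$, and one random bit suffices.

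## 1 Introduction

Predictions and random choices are two ways to avoid committing to the wrong interval. A prediction can identify the right request, but may be false. A random choice cannot be anticipated by the input, but may leave an individual execution with little reward. How much can each contribute, and what can they achieve together?

For length rewards, the optimal deterministic ratio without predictions is $\varphi^3$ (Garay et al., 1997; Tomkins, 1995). Karavasilis (2025) introduced binary predictions and noted that no randomized improvement on $\varphi^3$ was known. Han (2026) proved that the best consistency under finite robustness is $d=\varphi^2$ when both guarantees hold almost surely. Han left open the two tradeoffs in which consistency is measured in expectation.

We first obtain ratio $d$ from randomness alone. We then determine the limit and the order of convergence of both open tradeoffs.

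**Independence across an uncovered point.** COVER maintains an irredundant cover of the requests and holds each member with the same probability. A new member contains a point that no earlier request contains. No random decision has crossed that point, so its two neighbours are held independently. A common probability $q$ is therefore sustainable when $q\le(1-q)^2$. A potential argument shows that neither correlation nor revocation can raise the resulting value $1/d$.

**Why is the loss quadratic?** An initial mixture with budget $B$ ignores the predictions with probability of order $1/B$. SWITCH also departs from them with probability of that order, but only while they account for an $O(1/B)$ fraction of the current optimum. Under perfect predictions these two factors multiply. The argument uses no interval geometry.

**Protecting every execution.** Almost-sure robustness forces the algorithm to keep a long request against tiny predicted requests inside it. RELAY maintains two robust schedules. One keeps the long request to pay for those losses, and the other is free to take predicted requests that cross it. Together they retain nearly the whole predicted length.

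### 1.1 Related work

The closest work is Han (2026). For two expected guarantees, it proves consistency at least $1+\Omega(B^{-2})$ and attains $1+O(B^{-1})$ by an initial mixture. For almost-sure robustness and expected consistency, it leaves the limiting value between $2$ and $d$. We use its hybrid lower bound and its prediction filter. Our quadratic lower bound adapts its tile construction.

For arrivals ordered by start time, Woeginger (1994) obtains the optimal deterministic ratio $4$ with a doubling rule, which RELAY also uses. In that model, Fung et al. (2014) attain ratio $2$ by choosing between two cooperating schedules. Epstein and Levin (2010) prove a randomized lower bound of $1+\ln2$. The algorithm of Fung et al. relies on the arrival order, whereas the lower bound applies here. Emek et al. (2016) treat arbitrary order with unit rewards.

Rescaling an acceptance probability to obtain a prescribed marginal comes from online contention resolution (Ezra et al., 2020). The constant $(3-\sqrt5)/2=1/d$ appears there when the endpoints of an edge are independent; see Ma et al. (2024). Here the graph is unknown and the cover changes over time, and our matching bound allows revocation.

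Mahdian et al. (2012) use threshold comparisons to choose between advice and a safe algorithm. Jin and Ma (2022) and Choo et al. (2025) improve on initial mixtures for matching through problem-specific methods. Hsieh and Liang (2026) clear a buffer when falling back to a robust algorithm and obtain asymptotic guarantees. Our transformation gives strict ratios.

## 2 Model and Main Guarantees

A request is a half-open interval $I$ of length $w(I)>0$, labelled positive or negative on arrival. Two requests conflict when they intersect. The algorithm holds a conflict-free set and decides on each request as it arrives. It may revoke held requests, but it can never recover a rejected or revoked one. Its reward $\mathrm{ALG}$ is the total length held at the end, and $\mathrm{OPT}$ is the offline optimum.

Inputs are finite, nonempty and fixed independently of the coins. Their length is unknown, so each guarantee also applies to every prefix. Labels are *perfect* when the positive requests form an optimum of the complete input. Put $\alpha=1/\varphi$, so that $\alpha^2=1-\alpha=1/d$.

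**Definition 1 (Performance measures).** Let $R_{\rm exp}(A)$ be the supremum of $\mathrm{OPT}/\mathbb E[\mathrm{ALG}]$ over all inputs, and $C_{\rm exp}(A)$ the same supremum over perfectly labelled inputs. Let $R_{\rm as}(A)$ be the least $B$ such that $\mathrm{OPT}\le B\,\mathrm{ALG}$ almost surely on each input. Define
$$
C^*_{\rm exp}(B)=\inf_{R_{\rm exp}(A)\le B}C_{\rm exp}(A),
\qquad
C^*_{\rm hyb}(B)=\inf_{R_{\rm as}(A)\le B}C_{\rm exp}(A).
$$

**Definition 2 (Coverage).** An algorithm has coverage $q$ if, on every input, each point in the union of the requests lies in a held request with probability at least $q$.

Integrating over the line, coverage $q$ gives $\mathbb E[\mathrm{ALG}]\ge q\,\mathrm{OPT}$. The same holds for rewards $\mu(I)$ under every finite measure $\mu$, even one unknown to the algorithm. An algorithm is *comparison-based* if its decisions depend on the endpoints only through their relative order.

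**Theorem 1 (Optimal coverage).** The largest coverage of a randomized algorithm is exactly $1/d$. The prediction-free, comparison-based algorithm COVER attains it and has $R_{\rm exp}=d$. No comparison-based algorithm has $R_{\rm exp}<d$.

**Theorem 2 (Two expected guarantees).** For every $B>d$,
$$
\frac1{2B(B+1)}\le1-\frac1{C^*_{\rm exp}(B)}\le\frac{d}{B(B-d)}.
$$

**Theorem 3 (Almost-sure robustness).** For every $B>106$,
$$
2+\frac1{B-1}\le C^*_{\rm hyb}(B)\le2+\frac{192}{B-106}.
$$
The upper bound uses one fair bit. The infimum of expected consistency under finite almost-sure robustness is $2$, and it is not attained.

The lower bound in Theorem 3 is due to Han (2026, Section 7.1), who proves $C^*_{\rm hyb}(B)\ge2+1/(B-1)$ for every finite $B>1$.

The upper bound in Theorem 2 holds more generally. In a *hereditary selection problem*, subsets of feasible sets are feasible, and the reward $w$ is monotone and subadditive with $w(\varnothing)=0$. Every contiguous part of an input is itself an input. The algorithm knows the feasibility and reward of sets of arrived requests, and it accepts and revokes as above. Examples include edge-arrival matching, knapsack with removal, and monotone submodular maximization under matroid constraints.

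NAIVE accepts a positive request whenever it is feasible together with those already accepted. It rejects all other requests and never revokes. Write $P'$ for its output. Under perfect labels, $w(P')=\mathrm{OPT}$.

**Theorem 4 (A general transformation).** Suppose a hereditary selection problem has a prediction-free algorithm with $R_{\rm exp}\le\rho$. For every $B>\rho$, the algorithm SWITCH satisfies
$$
\mathbb E[\mathrm{ALG}]\ge\max\left\{\frac{\mathrm{OPT}}B,\;
w(P')-\frac{\rho}{B(B-\rho)}\,\mathrm{OPT}\right\}. \tag{1}
$$
Conversely, for every integer $\rho\ge2$, there is such a problem on which $R_{\rm exp}\le B$ implies
$$
1-\frac1{C_{\rm exp}}\ge\frac{\rho-1}{2B(B+1)}.
$$

*Table 1. Optimal randomized guarantees for length rewards. Rates refer to $B\to\infty$.*

| Scope | Earlier bounds | This paper |
|---|---|---|
| Ratio without predictions | at most $\varphi^3$ | at most $\varphi^2$ |
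| $C^*_{\rm exp}(B)$ | between $1+\Omega(B^{-2})$ and $1+O(B^{-1})$ | $1+\Theta(B^{-2})$ |
| $C^*_{\rm hyb}(B)$ | between $2+\Omega(B^{-1})$ and $\varphi^2$ | $2+\Theta(B^{-1})$ |

Section 3 proves the new lower bounds. Sections 4, 5 and 6 analyze COVER, SWITCH and RELAY.

## 3 Universal Lower Bounds

### 3.1 Correlation and revocation cannot improve coverage

The adversary repeatedly joins two randomly chosen requests by a new one. The algorithm may revoke either parent to take the new request. We measure that exchange with
$$
\psi(x)=\frac{(x+\alpha)^2}{2\sqrt5}.
$$
On $[0,1]$, each of $\psi,\psi',\psi''$ takes values in $[0,1]$.

**Lemma 1 (Exchange inequality).** Let $\xi_1,\xi_2$ be independent Bernoulli variables of mean $x$. Let $\xi_1',\xi_2',\zeta$ be $\{0,1\}$-valued variables with $\xi_i'\le\xi_i$ and $\xi_i'+\zeta\le1$ for $i=1,2$. Then
$$
\psi'(x)(\mathbb E\zeta-x)+\tfrac12\mathbb E[\xi_1'+\xi_2']\le\alpha^2. \tag{2}
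$$

*Proof.* Put $h=\psi'(x)=(x+\alpha)/\sqrt5$. In every outcome,
$$
h\zeta+\tfrac12(\xi_1'+\xi_2')\le\max\{h,\tfrac12(\xi_1+\xi_2)\}.
$$
The right side has expectation $h(1-x)^2+2x(1-x)\max\{h,\frac12\}+x^2$. Subtract $hx+\alpha^2$. According as $h\le\frac12$ or $h\ge\frac12$, the result is
$$
\begin{aligned}
h\big((1-x)^2-x\big)+x-\alpha^2&=-(x-\alpha^2)^2(\varphi-x)/\sqrt5,\\
h(1-x-x^2)+x^2-\alpha^2&=-(x-\alpha)^2(x+\alpha)/\sqrt5.
\end{aligned}
$$
Both expressions are nonpositive on $[0,1]$. ∎

**Proposition 1.** No algorithm has coverage greater than $\alpha^2$.

*Proof.* Suppose an algorithm has coverage $q>\alpha^2$. Put $\eta=(q-\alpha^2)/2$ and fix an integer $K\ge4/\eta^4$.

*The input.* We define a random block of negative requests inside an open window that meets no earlier request. A completed block has a *designated* request with a *private segment*: a subinterval of positive length that meets no other request presented so far.

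A block of level zero is one request. For a block of level $j\ge1$, choose $K$ open subwindows whose closures are disjoint and lie inside its window. Present independent blocks of level $j-1$ in them, from left to right. Call their designated requests $J_1,\dots,J_K$.

In the *last step* of the block, draw $a,b$ independently and uniformly from $\{1,\dots,K\}$. With probability $1-\eta$, designate $J_a$ and present nothing. Otherwise present and designate a *bridge*. It starts at the midpoint of the private segment of $J_{\min\{a,b\}}$. If $a\ne b$, it ends at the midpoint of the private segment of $J_{\max\{a,b\}}$. If $a=b$, it ends inside the empty gap just after subwindow $a$.

The bridge has a private segment in a gap. It conflicts with $J_a$ and $J_b$, and each of these still has a point lying in no other request. For every fixed outcome of our draws, each is therefore held after the bridge with probability at least $q$.

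*One block.* For a block $g$ of positive level, let $\mathcal F_g$ record the algorithm's whole random tape and all our draws before the last step of $g$. Let $X_g$ be the fraction of $J_1,\dots,J_K$ held just before that step. Let $Y_g$ indicate that the designated request is held just after it.

Conditional on $\mathcal F_g$ and on presenting a bridge, let $z_g$ be the probability that the bridge is held. Under the same conditioning, let $r_g$ be the average of the probabilities that $J_a$ and $J_b$ remain held. Then
$$
\mathbb E r_g\ge q,\qquad m_g:=\mathbb E[Y_g\mid\mathcal F_g]=X_g+\eta(z_g-X_g).
$$
Given $\mathcal F_g$, the indicators that $J_a$ and $J_b$ were held before the bridge are independent with mean $X_g$, because $a$ and $b$ are independent. Lemma 1 and Taylor's formula give
$$
\psi(m_g)\le\psi(X_g)+\eta(\alpha^2-r_g)+\eta^2.
$$
Taking expectations,
$$
\mathbb E\psi(m_g)\le\mathbb E\psi(X_g)-\eta^2. \tag{3}
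$$

*Passing to the next level.* Let $g$ have level at least two, with subblocks $g_1,\dots,g_K$. Lost requests cannot return, so $X_g\le K^{-1}\sum_iY_{g_i}$.

The variables $Y_{g_i}-m_{g_i}$ are martingale differences bounded by one. Their average therefore has expected absolute value at most $K^{-1/2}\le\eta^2/2$. Since $\psi$ is increasing, $1$-Lipschitz and convex, (3) gives
$$
\mathbb E\psi(X_g)\le\frac1K\sum_i\mathbb E\psi(m_{g_i})+\frac{\eta^2}2
\le\frac1K\sum_i\mathbb E\psi(X_{g_i})-\frac{\eta^2}2.
$$
Thus the average potential drops by at least $\eta^2/2$ per level. It is at most one at level one and is never negative. A block of level greater than $1+2/\eta^2$ gives a contradiction. ∎

**Corollary 1.** Every comparison-based algorithm has $R_{\rm exp}\ge d$.

*Proof.* Fix $q>\alpha^2$. On some input, a requested point is covered with probability less than $q$. That point lies in a segment $[u,v)$ between consecutive endpoints. Stretch this segment to length $L$, keeping the lengths of all other such segments fixed. The decisions are unchanged, so $\mathbb E[\mathrm{ALG}]\le qL+O(1)$, while $\mathrm{OPT}\ge L$. Let $L\to\infty$ and then $q\downarrow\alpha^2$. ∎

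### 3.2 A quadratic loss is necessary

**Proposition 2.** For interval selection and $B>1$, $R_{\rm exp}\le B$ implies $1-1/C_{\rm exp}\ge1/(2B(B+1))$.

*Proof.* Put $h=1/(Bn)$. Present the negative request $N=[0,1)$, then the positive tiles $[(i-1)h,ih)$ for $i=1,\dots,n$, and then the positive request $U=[1/B,1+1/B)$. The positives partition the union of the requests, so the labels are perfect.

Let $x_i$ be the probability that $N$ is held just after tile $i$. Robustness on this prefix gives $x_i+ih\ge1/B$, so $x_i\ge(n-i)h$. Whenever $N$ is held at that time, tile $i$ is lost. The requests $N$ and $U$ conflict and both have length one. Hence
$$
\mathrm{OPT}-\mathbb E[\mathrm{ALG}]\ge h\sum_{i=1}^nx_i\ge\frac{1-1/n}{2B^2}.
$$
Divide by $\mathrm{OPT}=1+1/B$ and let $n\to\infty$. ∎

**Proposition 3.** For each integer $k\ge1$, some hereditary selection problem has a prediction-free algorithm with $R_{\rm exp}\le k+1$, while $R_{\rm exp}\le B$ implies $1-1/C_{\rm exp}\ge k/(2B(B+1))$.

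*Proof.* Requests are either nonroot nodes of an infinite $k$-ary tree, with reward one, or *side requests*, with arbitrary positive rewards. Rewards add. A feasible set consists either of nodes on one root path or of side requests only.

For a path $v_0,\dots,v_H$ from the root, round $i$ presents the $k$ children of $v_{i-1}$. Side requests follow round $H$. The inputs are all contiguous parts of such sequences.

*A competitive algorithm.* With probability $1/(k+1)$, accept exactly the side requests. Otherwise choose one uniformly random child index per round. Accept that child if it arrives, and revoke held nodes that are not its ancestors.

A largest feasible node set consists of one node from the last presented round and the presented path nodes of earlier rounds. In the second branch, each of these is accepted with probability $1/k$ and is never revoked. The ratio is therefore at most $k+1$.

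*The lower bound.* Choose the path uniformly and label all nodes negative. At the end of round $i$, at most one child of $v_{i-1}$ is held, and $v_i$ is still uniform among those children. Among the nodes held after round $H$, all but the deepest lie on the path. Their number $Z$ is thus stochastically at most $1+\mathrm{Bin}(H,1/k)$. In particular, $\mathbb E(Z-H/k)_+\le1+\sqrt H$.

With $h=1/(Bn)$, now present $n$ positive side requests of reward $hH$, followed by one of reward $H$. These labels are perfect. Let $x_i$ be the probability, over the path and the coins, that some node is held after the $i$th side request. Robustness gives
$$
x_iH/k+1+\sqrt H+ihH\ge H/B.
$$
Thus $x_i\ge k(n-i)h-o(1)$ as $H\to\infty$.

The $i$th side request is lost with probability at least $x_i$. The nodes and the last side request together contribute at most $H$. The average relative loss is therefore at least $h\sum_ix_i/(1+1/B)$, and some fixed path has at least this loss. Let $H\to\infty$ and then $n\to\infty$. ∎

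## 4 The COVER Mechanism

A member of a family of intervals is *redundant* if the other members cover it. COVER stores a family $\mathcal C$ with no redundant member and with the same union as the input. This family is deterministic, and it may contain rejected requests.

**Algorithm 1 (COVER).** Start with $\mathcal C=\varnothing$. On arrival of $I$:

1. If $I\subseteq\bigcup\mathcal C$, reject $I$ and skip the remaining steps.
2. Add $I$ to $\mathcal C$. While a redundant member exists, delete the oldest one, revoking it if it is held.
3. Let $k$ be the number of other members of $\mathcal C$ that conflict with $I$. If none of them is held, accept $I$ with probability $\alpha^{2-k}$, using a fresh coin. Otherwise reject $I$.

A request that reaches step 2 contains a point $z$ lying in no earlier request, so it survives that step. Held requests always belong to $\mathcal C$, so step 3 preserves feasibility.

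**Lemma 2 (Two independent neighbours).** In step 3, at most one conflicting member lies on each side of $z$. If there are two, the events that they are held are independent.

*Proof.* Every earlier request lies wholly on one side of $z$. Suppose $J$ and $J'$ lie to its left and both meet $I$, with $J$ starting no later than $J'$. Then $J\cup I$ is an interval containing $J'$, so $J'$ is redundant. This is impossible after step 2. The right side is symmetric.

A member of $\mathcal C$ is held exactly when it was accepted on arrival. Since $\mathcal C$ is deterministic, each acceptance depends only on the request's own coin and on the acceptances of earlier requests that meet it.

By induction on arrival order, the acceptance of an earlier request left of $z$ depends only on coins of requests left of $z$. The same holds on the right. These two sets of coins are disjoint. ∎

*Proof of Theorem 1.* We show by induction that each member of $\mathcal C$ is held with probability exactly $\alpha^2$. An arrival does not affect old members that remain in $\mathcal C$. By Lemma 2, a new member has $k\le2$ neighbours, and none is held with probability $(1-\alpha^2)^k=\alpha^k$. It is therefore accepted with probability $\alpha^k\alpha^{2-k}=\alpha^2$.

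Every requested point belongs to a member of $\mathcal C$. Thus COVER has coverage $\alpha^2$ and $R_{\rm exp}\le d$. It only compares endpoints. Proposition 1 and Corollary 1 give the matching bounds. ∎

## 5 Why Switching Gives a Quadratic Tradeoff

Fix a hereditary selection problem and a prediction-free algorithm $A_0$ with $R_{\rm exp}(A_0)\le\rho$. Let $f_t$ be the optimum of the first $t$ requests, and $g_t$ the reward of a simulated copy of NAIVE on them. Both sequences are nondecreasing, deterministic and available at arrival $t$. Put $f_0=g_0=0$ and
$$
\pi=\frac\rho B,\qquad\theta=\frac1{B-\rho}.
$$
Arrival $t$ is *trusted* if $g_t>\theta f_t$. A *run* is a maximal sequence of consecutive arrivals that are all trusted or all untrusted.

**Algorithm 2 (SWITCH).** With probability $1-\pi$, follow NAIVE throughout. With probability $\pi$, use the following *cautious branch*:

1. At the start of each run, revoke everything.
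2. In a trusted run, accept exactly the arrivals that the simulated NAIVE accepts.
3. In an untrusted run, follow a fresh copy of $A_0$.

There may be arbitrarily many runs. The inequality just before the last switch bounds all earlier losses at once.

**Lemma 3 (Last-switch bound).** Write $f=\mathrm{OPT}$ and $g=w(P')$. The expected reward $V$ of the cautious branch satisfies
$$
V\ge\max\left\{g-\theta f,\ \frac{f-g/\theta}{\rho}\right\}.
$$

*Proof.* Let the last run start just after arrival $s\ge0$.

If it is trusted, then $g_s\le\theta f_s\le\theta f$. Subadditivity gives $V\ge g-g_s\ge g-\theta f$. The second term of the maximum is negative.

If it is untrusted, then $f_s\le g_s/\theta\le g/\theta$. Split a final optimum after arrival $s$. Both parts are feasible, so by subadditivity the last run has optimum at least $f-f_s$. The run is fixed independently of the coins, so $V\ge(f-g/\theta)/\rho$. The first term of the maximum is nonpositive. ∎

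*Proof of Theorem 4.* We have $\mathbb E[\mathrm{ALG}]=(1-\pi)g+\pi V$. The first bound in Lemma 3 gives
$$
\mathbb E[\mathrm{ALG}]\ge g-\pi\theta f=g-\frac{\rho f}{B(B-\rho)}.
$$
Since $\pi/(\rho\theta)=1-\pi$, the second gives
$$
\mathbb E[\mathrm{ALG}]\ge(1-\pi)g+\frac fB-(1-\pi)g=\frac fB.
$$
This proves (1). Proposition 3 with $k=\rho-1$ proves the converse. ∎

In particular, $B=\rho+\sqrt{\rho(1+\epsilon)/\epsilon}$ suffices for consistency $1+\epsilon$.

*Proof of Theorem 2.* Apply Theorem 4 to COVER, with $\rho=d$. Proposition 2 gives the lower bound. ∎

**Moderate budgets.** At expected robustness $\varphi^5$, SWITCH has consistency below $1.03$, compared with about $1.412$ for Han's initial mixture. One can also run SWITCH with $B=6$ with probability $2/3$, and COVER otherwise. Averaging their reward guarantees gives $C_{\rm exp}<1.42$ and $R_{\rm exp}<4.2<\varphi^3$.

## 6 Almost-Sure Robustness from One Bit

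As in Han (2026), we first relabel as negative every positive request that NAIVE rejects. The remaining positives form the conflict-free set $P'$. Fix $B>106$, retain the notation $f_t$, and put
$$
\delta=\frac2{B-10},\qquad T_t=\delta\,2^{\lfloor\log_2f_t\rfloor}.
$$
Then $\delta f_t/2<T_t\le\delta f_t$. A *phase* is a maximal sequence of arrivals with the same threshold $T$. Thresholds at least double between phases, so
$$
\sum_{\text{phases}}T\le2\delta\,\mathrm{OPT}. \tag{4}
$$

RELAY simulates two deterministic schedules $S^1,S^2$ and follows one chosen by a fair bit. Each schedule has its own copies of the requests, and marks belong to copies.

**Algorithm 3 (RELAY).** On arrival $t$, with request $I$:

1. Call a schedule *poor* if its current total length is below $T_t$. Permanently mark everything held by a poor schedule.
2. Call an unmarked negative request held by either schedule an *anchor*. If anchors exist, *protect* the one accepted earliest, breaking ties in favour of $S^1$.
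3. In each schedule, let $D$ be the set of held requests that conflict with $I$. Acceptance revokes $D$.
   - A poor schedule accepts exactly when $w(I)\ge2w(D)$.
   - Any other schedule accepts exactly when $I$ is positive, $D$ does not contain the protected anchor, and $w(I)\ge\min\{2w(D),T_t\}$.

### 6.1 Marked length and the protected anchor

**Lemma 4 (Packing).** Let $\mathcal H$ be a finite multiset of intervals and $\mathcal O$ a conflict-free set. Suppose the length of each $I\in\mathcal O$ is at most twice the total length of the members of $\mathcal H$ that meet it. Then $w(\mathcal O)\le5w(\mathcal H)$.

*Proof.* The members of $\mathcal O$ contained in some member of $\mathcal H$ have total length at most $w(\mathcal H)$. Each member of $\mathcal H$ meets at most two of the others, one across each endpoint. Summing the hypothesis over those others bounds their total length by $4w(\mathcal H)$. ∎

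**Lemma 5 (Invariants).**

(a) The copies that are ever marked have total length at most $8\delta\,\mathrm{OPT}$.

(b) Each schedule holds at most one anchor at a time.

(c) Each phase has at most one protected anchor.

(d) At most one protected anchor is never marked. If it exists, it is held at the end.

*Proof.* Fix a phase with threshold $T$. An acceptance by a schedule that is not poor either increases its length or installs a request of length at least $T$. Hence the arrivals at which a schedule is poor form an initial part of the phase.

If that part is nonempty, let $v_0$ and $v<T$ be the schedule's lengths before its first and last arrivals. Each acceptance in between increases the length by at least half the accepted length. The copies marked in this phase therefore have total length at most $v_0+2(v-v_0)<2T$. Summing over both schedules and using (4) proves (a).

A schedule accepts a negative request only when it is poor, and then everything else it holds is marked. This proves (b).

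A protected anchor belongs to a schedule that is not poor, so the current arrival does not revoke it. Every new anchor is accepted later than it. It therefore stays held and protected until it is marked. Its schedule cannot become poor within the current phase. These facts prove (c) and (d). ∎

### 6.2 The two guarantees

**Lemma 6 (Robustness).** Each schedule ends with length at least $\mathrm{OPT}/B$.

*Proof.* Fix a schedule with final length $v$. Let $s$ be the last arrival at which it is not poor, and let $v_s$ be its length after that arrival. Then $v_s\ge T_s\ge\delta f_s/2$. If there is no such arrival, take $s=0$ and $v_0=f_0=0$.

After arrival $s$ the schedule uses only the doubling rule, so $v\ge v_s$. Let $\mathcal H$ contain the requests held just after arrival $s$ and those accepted later. Then $w(\mathcal H)\le v_s+2(v-v_s)\le2v$.

Every later request either belongs to $\mathcal H$ or is shorter than twice its conflicts in $\mathcal H$. By Lemma 4, the later requests have optimum at most $10v$. Thus
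$$
\mathrm{OPT}\le f_s+10v\le(2/\delta+10)v=Bv.\qquad\blacksquare
$$

**Lemma 7 (Joint reward).** At the end of every input,
$$
w(S^1)+w(S^2)\ge w(P')-48\delta\,\mathrm{OPT}.
$$

*Proof.* Let $\mathcal M$ be the multiset of copies that are ever marked. Let $X$ be the protected anchor that is never marked, with $w(X)=0$ if none exists. Consider a positive request $I$ that neither schedule holds at the end. There are four cases. In the last three, both schedules rejected $I$, and $Y$ denotes the anchor protected at its arrival, if any.

(i) *Some schedule accepted $I$.* It was later revoked by a conflicting request, which must be negative. The schedule was poor at that time, so a copy of $I$ belongs to $\mathcal M$.

(ii) *There is no $Y$, or $I$ is disjoint from $Y$.* Take the schedule holding $Y$, or either schedule if there is no anchor. Its conflicts $D$ are negative, and by Lemma 5(b) all of them are marked. Its rejection of $I$ implies $w(I)<2w(D)$.

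(iii) *$I\subseteq Y$.* Either $Y\in\mathcal M$ or $Y=X$. The positives inside $X$ have total length at most $w(X)$.

(iv) *$I$ meets $Y$ but is not contained in it.* The other schedule does not hold the protected copy. If it is poor, its rejection implies $w(I)<2w(D)<2T$. Otherwise its rejection implies $w(I)<T$. By Lemma 5(c), each phase has at most two such requests, one across each endpoint of $Y$. By (4), their total length is at most $8\delta\,\mathrm{OPT}$.

Apply Lemma 4 with $\mathcal H=\mathcal M$ to the requests in cases (i) and (ii), together with those in case (iii) for which $Y\in\mathcal M$. By Lemma 5(a), their total length is at most $40\delta\,\mathrm{OPT}$.

The positives held by neither schedule thus have total length at most $w(X)+48\delta\,\mathrm{OPT}$. The two final schedules contain every other positive, as well as the negative request $X$. ∎

*Proof of Theorem 3.* Lemma 6 gives robustness $B$ for both values of the bit. Under perfect labels, Lemma 7 gives
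$$
\mathbb E[\mathrm{ALG}]\ge\frac{1-48\delta}2\,\mathrm{OPT}
=\frac{B-106}{2(B-10)}\,\mathrm{OPT}.
$$
This is the upper bound. Han's lower bound, stated in Section 2, gives the remaining assertions. ∎

## 7 Discussion

The best consistency under finite robustness is now known for three kinds of guarantee. It is $\varphi^2$ when both guarantees hold almost surely (Han, 2026). Its infimum is $2$ when only robustness does, and $1$ when both are expectations. The last two limits are approached at rates $\Theta(B^{-1})$ and $\Theta(B^{-2})$.

We have not determined the leading constants of these rates. The bounds in Theorem 2 differ by a factor tending to $2d$. The constants for RELAY are not optimized, and its bound falls below $d$ only at budgets of about $417$ or more.

SWITCH and RELAY compute the optimum of each prefix. This takes polynomial time for intervals, but it can be hard for other hereditary problems.

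The optimal randomized ratio without predictions lies in $[1+\ln2,\varphi^2]$, and its exact value remains open. By Theorem 1, a better algorithm must use more than the order of the endpoints, and it cannot give its guarantee at every point.

## Impact Statement

This work is theoretical and treats revocation as free. COVER and SWITCH protect only expected reward and can return nothing on an individual execution. Applications that need a guarantee for every outcome require an algorithm such as RELAY.
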